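\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\title{Phases of the random-field Ising model on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ising model on a random graph with power-law degrees of exponent $\tau\le 3$ is magnetised at every temperature. Mean-field theory predicts that this remains true in a random field of any strength. We prove, for the Norros--Reittu graph, that the prediction holds if and only if $\tau\le 5/2$. For $5/2<\tau\le 3$ we find the sharp high-temperature asymptotics of the critical field strength, which change character at $\tau=11/4$. Above this value, an arbitrarily weak random field makes the critical temperature finite. Between $5/2$ and $11/4$, a strong random field produces a system that is disordered at low temperatures and ordered at all sufficiently high ones.
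\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a random graph is a basic model for collective behaviour in a network, such as the formation of a common opinion. Two kinds of inhomogeneity are natural in this setting:
\begin{itemize}
\item \emph{Hubs:} the fraction of vertices of degree $k$ decays like $k^{-\tau}$, often with $\tau\in(2,3]$. Hubs favour order. For these exponents they make the critical temperature infinite.
\item \emph{Random fields:} every vertex has its own preference for one of the two states. Random fields oppose order \cite{ImryMa}. A weak random field destroys the ordered phase on $\mathbb Z^2$ \cite{AW}, though not on $\mathbb Z^3$ \cite{BK}.
\end{itemize}
In this paper we determine which effect prevails when both are present. Our network is the Norros--Reittu random graph \cite{NR,Hofstad}.

\begin{definition}[Random-field Ising model on the Norros--Reittu graph]\label{def:model}
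For each $n$ let $w_1,\dots,w_n>0$ be deterministic weights with sum $\ell_n$. Assume that their empirical law converges weakly to the law of a random variable $W>0$, and that $\ell_n/n\to\mu:=\E W<\infty$. The graph $G_n$ on $\{1,\dots,n\}$ contains each edge $\{i,j\}$ independently with probability $1-\exp(-w_iw_j/\ell_n)$.

Let $h,h_1,h_2,\dots$ be i.i.d., independent of $G_n$, with variance one and an even density $\varphi$ such that, for some $\alpha\in(0,1]$,
\begin{equation}\label{eq:field}
\varphi\le 1/\alpha\ \text{ on }\R,\qquad \varphi\ge\alpha\ \text{ on }[-\alpha,\alpha].
\end{equation}
For a field strength $\Delta>0$, an external field $B\in\R$ and $\sigma\in\{-1,1\}^n$, put
\[
H(\sigma)=\sum_{\{i,j\}\in G_n}\sigma_i\sigma_j+\sum_{i=1}^n(B+\Delta h_i)\sigma_i .
\]
At temperature $T>0$ we write $\langle\cdot\rangle$ for the average under the measure $Z^{-1}e^{H(\sigma)/T}$. At $T=0$ it denotes evaluation at the almost surely unique maximiser of $H$.
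\end{definition}

I.i.d.\ weights with finite mean satisfy the assumptions almost surely, and Gaussian and uniform fields satisfy \eqref{eq:field}. The degree of a typical vertex is asymptotically Poisson with random mean $W$. We say that the network has \emph{exponent $\tau>2$} if
\begin{equation}\label{eq:power}
\P(W>w)\sim c_W\,w^{-(\tau-1)}\qquad\text{as }w\to\infty,\quad\text{for some }c_W>0 .
\end{equation}
The magnetisation $M_n(T,B):=\E\langle n^{-1}\sum_i\sigma_i\rangle$ is odd and nondecreasing in $B$. We call the point $(T,\Delta)$
\[
\text{\emph{ferromagnetic} if }\ \lim_{B\downarrow0}\liminf_{n\to\infty}M_n(T,B)>0,
\qquad
\text{\emph{paramagnetic} if }\ \lim_{B\downarrow0}\limsup_{n\to\infty}M_n(T,B)=0 .
\]

We first recall what is known. Without a random field, the model was solved heuristically in \cite{DGM02,LVVZ}. The solution was proved by Dembo and Montanari \cite{DM} and, for degrees of infinite variance, by Dommers, Giardin\`a and van der Hofstad \cite{DGH10,DGH14}. In particular, every temperature is ferromagnetic when $\tau\le3$. These proofs use correlation inequalities that require all fields to have the same sign.

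The random-field model on scale-free networks was studied by Lee, Jeong and Noh \cite{LJN}, using mean-field theory and simulations at zero temperature. Their conclusion, as stated in the review of Dorogovtsev, Goltsev and Mendes \cite{DGM08}, is that for $2<\tau\le3$ the model is ferromagnetic whatever the strength and the distribution of the field. We are not aware of an earlier rigorous result on this question.

The mean-field calculation replaces the neighbours of a vertex by their average. It therefore misses the random field that a hub inherits from them. To describe this effect we introduce
\begin{equation}\label{eq:params}
\kappa:=1+T+\Delta,\qquad \rho:=\frac{\Delta}{\kappa},\qquad
\Lambda(T,\Delta):=\E\bigg[\frac{W^*}{\kappa+\rho\sqrt{W^*}}\bigg],
\end{equation}
where $W^*$ is the size-biased weight, defined by $\E g(W^*)=\E[Wg(W)]/\mu$. A typical vertex passes a random field of size about $\rho$ to each neighbour. A hub of weight $w$ thus feels a random field of size $\rho\sqrt w$, and one neighbour changes its magnetisation by about $1/(\kappa+\rho\sqrt w)$. So $\Lambda$ should be the branching number for the spread of a small bias. We prove that it governs the phase diagram.

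\section{Main results}

We describe the phase diagram by the two critical strengths
\begin{align*}
\Delta_-(T)&:=\sup\{\Delta\ge0: (T,\Delta')\text{ is ferromagnetic for all }\Delta'\in(0,\Delta)\},\\
\Delta_+(T)&:=\inf\{\Delta\ge0: (T,\Delta')\text{ is paramagnetic for all }\Delta'>\Delta\},
\end{align*}
which satisfy $0\le\Delta_-\le\Delta_+\le\infty$.

\subsection*{Order in a strong random field}
Our first theorem says exactly when the mean-field prediction is correct.

\begin{theorem}[The moment of order $3/2$]\label{thm:moment}
\leavevmode
\begin{enumerate}
\item If $\E W^{3/2}=\infty$, then every $(T,\Delta)$ with $T\ge0$ and $\Delta>0$ is ferromagnetic.
\item If $\E W^{3/2}<\infty$, then $\sup_{0\le T\le T_0}\Delta_+(T)<\infty$ for every $T_0<\infty$.
\item If $\E W^{2}=\infty$, then $\inf_{0\le T\le T_0}\Delta_-(T)>0$ for every $T_0<\infty$.
\end{enumerate}
\end{theorem}

For $5/2<\tau\le3$ there is therefore a phase transition in $\Delta$ at every temperature, including $T=0$.

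\subsection*{The critical line}
At high temperature we locate this transition precisely. Let $\xi$ be a standard normal variable, and put $\Gamma(s):=\E\sech^2(\sqrt s\,\xi)$.

\begin{theorem}[High-temperature asymptotics]\label{thm:line}
Assume \eqref{eq:power}. If $5/2<\tau<3$, then $\Delta_\pm(T)=(A+o(1))\,T^{\zeta}$ as $T\to\infty$, where
\[
\zeta=\frac{11-4\tau}{6-2\tau},\qquad
A=\bigg(\frac{c_W(\tau-1)}{\mu}\int_0^\infty s^{2-\tau}\,\Gamma(s)\,ds\bigg)^{1/(6-2\tau)} .
\]
If $\tau=3$, then $\Delta_\pm(T)=\exp\big(-(1+o(1))\,\mu T/(4c_W)\big)$.
\end{theorem}

The constant $A$ is finite because $\Gamma(s)=O(s^{-1/2})$, and it does not depend on $\varphi$. The exponent $\zeta$ is smaller than $1$ and changes sign at $\tau=11/4$. Theorems \ref{thm:moment} and \ref{thm:line} immediately give the following.

\begin{corollary}[The effect of heating]\label{cor:heat}
Assume \eqref{eq:power}, fix $\varepsilon\in(0,1)$, and write $T_\Delta:=(\Delta/A)^{1/\zeta}$ when $\tau\in(5/2,3)\setminus\{11/4\}$.
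\begin{enumerate}
\item Let $5/2<\tau<11/4$. For all large $\Delta$, the model is paramagnetic for $0\le T\le(1-\varepsilon)T_\Delta$ and ferromagnetic for $T\ge(1+\varepsilon)T_\Delta$.
\item Let $11/4<\tau\le3$. For every $\Delta>0$, the model is paramagnetic at all large $T$. If $\tau<3$ and $\Delta$ is small, it is ferromagnetic for $0\le T\le(1-\varepsilon)T_\Delta$ and paramagnetic for $T\ge(1+\varepsilon)T_\Delta$.
\end{enumerate}
\end{corollary}

In case (1) the usual order of the phases is reversed. Heating depolarises the vertices of small degree, which weakens the random field on the hubs. For $\tau<11/4$ this gain outweighs the thermal noise. Table \ref{tab} gives an overview.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
 & $T$ fixed, $\Delta$ large & $\Delta$ fixed, $T$ large\\ \hline
$2<\tau\le5/2$ & ferromagnetic & ferromagnetic\\
$5/2<\tau<11/4$ & paramagnetic & ferromagnetic\\
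$\tau=11/4$ & paramagnetic & transition at $\Delta=A$\\
$11/4<\tau\le 3$ & paramagnetic & paramagnetic
\end{tabular}
\medskip
\caption{The phases for degrees of infinite variance.}\label{tab}
\end{table}

\subsection*{General weights}
Both theorems rest on a criterion that is uniform in the law of $W$.

\begin{theorem}[A criterion for order]\label{thm:crit}
There are $c,C\in(0,\infty)$, depending only on $\alpha$, such that for all $T\ge0$ and $\Delta>0$:
\begin{enumerate}
\item if $\Lambda(T,\Delta)\le c$, then $(T,\Delta)$ is paramagnetic;
\item if $\Lambda(T,\Delta)\ge C$ and $T+\Delta\ge C$, then $(T,\Delta)$ is ferromagnetic.
\end{enumerate}
\end{theorem}

\subsection*{Related results and open questions}

\subsubsection*{Earlier work}
The recursion for the random-field model on regular trees was analysed in \cite{Bruinsma,BRZ}. Strong random fields on graphs of bounded degree are treated in \cite{HPP}. Metz and Peron \cite{MP} showed by the non-rigorous cavity method that degree fluctuations alter mean-field theory even at large mean degree. The exponent $5/2$ was found by Zhou and Lipowsky \cite{ZL} for majority dynamics. It arises there for the same reason as here: a hub of degree $k$ responds to a small bias by a factor $\sqrt k$. We have not seen the exponent $11/4$ or the reversed phase diagram predicted before.

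\subsubsection*{Methods}
Our passage from the finite graph to a distributional equation combines known ideas. Adding one vertex is the cavity method, in the rigorous form of \cite{ASS,COP}. Perturbing a few random spins follows \cite{Montanari}. That the FKG inequality rules out glassy behaviour in this model was shown in \cite{KRZ,Chatterjee}. We give a direct proof of the statement that we need.

\subsubsection*{Open questions}
We do not prove that $\Delta_-(T)=\Delta_+(T)$ at a fixed temperature. Is the phase diagram monotone in $\Delta$? Condition \eqref{eq:field} excludes two-valued fields, and our proof uses the independence of the edges. It would be interesting to treat such fields, and also the configuration model and preferential attachment graphs.

\subsection*{Organization}
Section \ref{sec:prelim} introduces the cavity equation. In Section \ref{sec:cavity} we show that its solutions describe the model on $G_n$. Sections \ref{sec:para} and \ref{sec:ferro} treat the two phases and prove Theorems \ref{thm:crit} and \ref{thm:moment}. Theorem \ref{thm:line} is proved in Section \ref{sec:line}.

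\section{Preliminaries: the cavity equation}\label{sec:prelim}

We write $\theta:=1+T$ and, for $T>0$, $\beta:=1/T$ and $t:=\tanh\beta$. We use two correlation inequalities \cite[Chapter 3]{FV}. By the FKG inequality, each $\langle\sigma_i\rangle$ is nondecreasing in the field at every vertex. By Griffiths' inequality, if all fields vanish and all edges have coupling $J\ge0$, then $\langle\sigma_i\sigma_j\rangle\ge\tanh(\beta J)$ on every edge.

The pressure is $P_n(T,B):=(T/n)\,\E\log Z$ for $T>0$, and $P_n(0,B):=n^{-1}\E\max H$. It is convex in $B$ with derivative $M_n(T,B)$, and $0\le P_n(T,B)-P_n(0,B)\le T$. Comparing difference quotients on $[B,2B]$ gives, for $B>0$,
\begin{equation}\label{eq:zeroT}
M_n(0,B)\le M_n(T,2B)+T/B,\qquad M_n(T,B)\le M_n(0,2B)+T/B .
\end{equation}

A spin in a field $x$ passes to a neighbour the field
\[
f(x)=f_T(x):=T\artanh\big(t\tanh(\beta x)\big)=\frac T2\log\frac{\cosh\beta(x+1)}{\cosh\beta(x-1)} .
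\]
For $T=0$ we set $f_0(x):=\max\{-1,\min\{x,1\}\}$ and $f_0':=\mathbf 1_{(-1,1)}$.

\begin{lemma}\label{lem:f}
Let $T\ge0$ and $c_0:=\sech^2 3$.
\begin{enumerate}
\item $f$ is odd and $|f|\le1$. Its derivative is nonnegative, even, nonincreasing on $[0,\infty)$, and has integral $2$.
\item $f'\le\min\{1,1/T\}\le2/\theta$, and $f'\ge c_0/\theta$ on $(-\theta,\theta)$.
\item If $T_k\to T$, then $f'_{T_k}\to f'_T$ in $L^1(\R)$ and $f_{T_k}\to f_T$ uniformly. As $T\to\infty$, we have $Tf_T'(Tz)\to\sech^2z$ uniformly in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear for $T=0$. For $T>0$,
\[
f'(x)=\frac12\int_{\beta(x-1)}^{\beta(x+1)}\sech^2z\,dz .
\]
This gives (1), the upper bounds in (2), and the last claim of (3). Also $f'(\theta)=\frac12\int_1^{1+2\beta}\sech^2z\,dz\ge c_0\min\{1,\beta\}\ge c_0/\theta$. Finally, $f'_{T_k}\to f'_T$ almost everywhere, so Scheff\'e's lemma gives the rest of (3).
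\end{proof}

Let $N_w$ be a Poisson variable with mean $w$. For a random variable $U\in[-1,1]$ with i.i.d.\ copies $U_j$, put
\begin{equation}\label{eq:X}
X_w:=B+\Delta h+\sum_{j=1}^{N_w}U_j ,
\end{equation}
where all variables on the right are independent. We write $X_W$ and $X_{W^*}$ when $w$ is first drawn independently from the law of $W$ or $W^*$. All these variables have densities bounded by $1/(\alpha\Delta)$.

\begin{definition}[Fixed points]
We call $U$ a \emph{fixed point at $(T,\Delta,B)$} if $U\eqd f(X_{W^*})$. It is \emph{positive} if $U$ stochastically dominates $-U$, and \emph{symmetric} if $U\eqd-U$.
\end{definition}

A positive fixed point has a \emph{monotone coupling}, that is, a pair $U^+\ge U^-$ with $U^\pm\eqd\pm U$. In particular it is symmetric if $\E U=0$. Given i.i.d.\ copies $(U_j^+,U_j^-)_{j\ge0}$ of such a pair and $\lambda\in[0,1]$, let
\[
U_j^\lambda:=\lambda U_j^++(1-\lambda)U_j^-,\qquad
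X_w^\lambda:=(2\lambda-1)B+\Delta h+\sum_{j=1}^{N_w}U_j^\lambda .
\]
Then $X_w^1\eqd X_w$ and $X_w^0\eqd-X_w$. We will use the Mecke formula: for i.i.d.\ random vectors $V_j$ and $g$ nonnegative or bounded,
\begin{equation}\label{eq:mecke}
\E\sum_{j=1}^{N_w}g\Big(V_j,\sum_{1\le i\le N_w,\,i\ne j}V_i\Big)=w\,\E\, g\Big(V_0,\sum_{i=1}^{N_w}V_i\Big).
\end{equation}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $T,B>0$ and let $U$ be a positive fixed point at $(T,\Delta,B)$. Then $\E U>0$, and for every monotone coupling
\[
2\,\E U=\int_0^1\Big(2B\,\E f'(X^\lambda_{W^*})+\E\big[W^*(U_0^+-U_0^-)\,f'(X^\lambda_{W^*}+U_0^\lambda)\big]\Big)\,d\lambda .
\]
\end{lemma}

\begin{proof}
Since $f$ is odd, $2\E U=\E[f(X^1_{W^*})-f(X^0_{W^*})]$. This is positive, because $f$ is strictly increasing and $X^1_{W^*}\ge X^0_{W^*}+2B$. Write the difference as the integral of its derivative in $\lambda$, and apply \eqref{eq:mecke} given $W^*$.
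\end{proof}

We record two further facts. The first concerns smoothing by the field. If $V_k\to V$ in law and these variables are independent of $h$, then
\begin{equation}\label{eq:TV}
\Delta h+V_k\to\Delta h+V\quad\text{in total variation}.
\end{equation}
To see this, realise the convergence almost surely and use the continuity of translations in $L^1(\R)$.

The second concerns the concentration function $Q(V,a):=\sup_x\P(x\le V\le x+a)$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that, for independent $V_1,\dots,V_k$ and $0<a\le b$,
\begin{equation}\label{eq:KR}
Q\Big(\sum_jV_j,\,b\Big)\le C_{\mathrm{KR}}\,\frac ba\,\Big(\sum_j\big(1-Q(V_j,a)\big)\Big)^{-1/2},
\end{equation}
where $C_{\mathrm{KR}}$ is an absolute constant.

\section{From the graph to the cavity equation}\label{sec:cavity}

The cavity equation may have several solutions. We do not need to identify the one that $G_n$ selects. It is enough to know that it is positive.

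\begin{proposition}\label{prop:cavity}
Let $T,\Delta>0$, let $0\le B_1<B_2$, and let $\mathcal N\subset\mathbb N$ be infinite. There are $B\in(B_1,B_2)$ and a positive fixed point $U$ at $(T,\Delta,B)$ such that
\begin{equation}\label{eq:mag}
M_n(T,B)\to\E\tanh(\beta X_W)\qquad\text{along a subsequence of }\mathcal N .
\end{equation}
Moreover, if $m,m'$ are independent copies of $\tanh(\beta X_{W^*})$, then for all $\eta\in(0,1)$,
\begin{equation}\label{eq:energy}
\E\Big[\frac{t+mm'}{1+tmm'}\Big]\ge t-\eta-\frac{2(B+\Delta)}{\mu\eta}.
\end{equation}
\end{proposition}

\begin{proof}
The functions $P_n(T,\cdot)$ are convex, $1$-Lipschitz and uniformly bounded at $0$. Pass to a subsequence of $\mathcal N$ along which they converge pointwise to a convex function $P$. Fix $B\in(B_1,B_2)$ at which $P$ is differentiable.

For a vertex $v$, let $G_n^v$ be $G_n$ with all edges at $v$ deleted. Also put $G_n^0:=G_n$. Let $m_i$ be the expectation of $\sigma_i$ under the Gibbs measure on $G_n^v$, and define the random probability measure
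\[
\nu_n^v:=\sum_{i=1}^n\frac{w_i}{\ell_n}\,\delta_{m_i}\qquad\text{on }[-1,1].
\]
Pass to a further subsequence along which $\E\nu_n^0$ converges weakly to some $\nu$. The assumptions on the weights imply that their empirical laws are uniformly integrable and that $\max_iw_i=o(n)$. The expected degree of $v$ is at most $w_v$.

\medskip\noindent\emph{Step 1: stability under sparse perturbations.}
Let $I_1,I_2,\dots$ be i.i.d.\ vertices with $\P(I_j=i)=w_i/\ell_n$, independent of the graph and the fields. Fix $b\in\R$ and $s\in(0,1)$, and put $k:=\lceil sn\rceil$. Multiply the Gibbs weights on $G_n^v$ by $\exp(b\sum_{j\le l}\sigma_{I_j})$. Call the resulting partition function $Z^{(l)}$ and the resulting magnetisations $m_i^{(l)}$. We claim that
\begin{equation}\label{eq:stable}
\lim_{s\downarrow0}\limsup_{n}\varepsilon_n(s)=0,\qquad\text{where}\quad
\varepsilon_n(s):=\max_{0\le v\le n}\ \max_{l\le k}\ \E\sum_i\frac{w_i}{\ell_n}\big|m_i^{(l)}-m_i\big| .
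\end{equation}

For $l\le k$, the function $(T/n)\E\log Z^{(l)}$ of the external field is convex. It differs from $P_n(T,\cdot)$ by at most $T|b|s+o(1)$, uniformly in $v$ and $l$. Its derivative at $B$ is $n^{-1}\sum_i\E m_i^{(l)}$. This derivative therefore lies between
\[
\frac{P(B)-P(B-\sqrt s)}{\sqrt s}\qquad\text{and}\qquad\frac{P(B+\sqrt s)-P(B)}{\sqrt s},
\]
up to an error $2T|b|\sqrt s+o(1)$. Both quotients tend to $P'(B)$ as $s\downarrow0$. By the FKG inequality, all differences $m_i^{(l)}-m_i^{(0)}$ have the sign of $b$. This proves \eqref{eq:stable} with $1/n$ in place of $w_i/\ell_n$, and uniform integrability gives \eqref{eq:stable} itself.

\medskip\noindent\emph{Step 2: concentration.}
Let $\psi_b(m):=\log(\cosh b+m\sinh b)$, which is Lipschitz on $[-1,1]$ with some constant $K_b$. Adding the factors one at a time gives
\begin{equation}\label{eq:telescope}
\log\frac{Z^{(l)}}{Z^{(0)}}=\sum_{j=1}^{l}\psi_b\big(m^{(j-1)}_{I_j}\big).
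\end{equation}
Let $R_n^v$ be the average of $k^{-1}\log(Z^{(k)}/Z^{(0)})$ over $I_1,\dots,I_k$. Since $I_j$ is independent of $m^{(j-1)}$,
\[
\E\Big|R_n^v-\int\psi_b\,d\nu_n^v\Big|\le K_b\,\varepsilon_n(s).
\]
Changing one edge changes $R_n^v$ by at most $2\beta/k$. Replacing $h_i$ by $h_i'$ changes it by at most $2\beta\Delta|h_i-h_i'|/k$. The expected number of edges is $O(n)$, so the Efron--Stein inequality gives $\Var R_n^v=O(1/n)$ for fixed $s$. Also $|\E R_n^v-\E R_n^0|\le2\beta w_v/k=o(1)$. Letting $n\to\infty$ and then $s\downarrow0$, we obtain
\[
\max_{0\le v\le n}\E\Big|\int\psi_b\,d\nu_n^v-\int\psi_b\,d\nu\Big|\to0 .
\]
The integrals of $\psi_b$ for rational $b$ determine a probability measure on $[-1,1]$, because expanding $\log(1+m\tanh b)$ in $\tanh b$ gives its moments. By compactness, $\nu_n^{v_n}\to\nu$ weakly in probability, for every sequence $(v_n)$.

\medskip\noindent\emph{Step 3: asymptotic independence.}
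Fix $d$. By \eqref{eq:stable} and \eqref{eq:telescope} with $b=1$, and by exchangeability, the Gibbs measure on $G_n^{v_n}$ satisfies
\[
\Big\langle\prod_{j\in S}e^{\sigma_{I_j}}\Big\rangle-\prod_{j\in S}\big\langle e^{\sigma_{I_j}}\big\rangle\to0
\qquad\text{in probability, for all }S\subset\{1,\dots,d\}.
\]
These products span all functions on $\{-1,1\}^d$. So the Gibbs law of $(\sigma_{I_1},\dots,\sigma_{I_d})$ is asymptotically the product of its marginals. By Step 2, the means $(m_{I_1},\dots,m_{I_d})$ converge in law to $\nu^{\otimes d}$.

\medskip\noindent\emph{Step 4: restoring a vertex.}
Let $v=v_n$ be vertices with $w_{v_n}\to w$. We can generate $G_n$ from $G_n^v$ by joining $v$ to every vertex other than $v$ that occurs among $I_1,\dots,I_N$, where $N$ is an independent Poisson variable with mean $w_v$. With probability tending to one, these vertices are distinct and different from $v$. The Gibbs law of $(\sigma_v,\sigma_{I_1},\dots,\sigma_{I_N})$ on $G_n$ is then proportional to
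\[
\exp\Big(\beta\sigma_v\Big(B+\Delta h_v+\sum_{j\le N}\sigma_{I_j}\Big)\Big)
\]
times the Gibbs law of $(\sigma_{I_j})_{j\le N}$ on $G_n^v$, and the latter does not depend on $h_v$.

Let $m^1,m^2,\dots$ be i.i.d.\ with law $\nu$. Put $U_j:=T\artanh(tm^j)$, and define $X_w$ by \eqref{eq:X}. By Step 3 we may compute as if the spins $\sigma_{I_j}$ were independent on $G_n^v$. Summing over them gives the convergence in law, on $G_n$,
\[
\langle\sigma_v\rangle\to\tanh(\beta X_w),\qquad
\sum_{i\sim v}\langle\sigma_v\sigma_i\rangle\to\sum_{j=1}^{N_w}\frac{t+m^j\tanh\beta(X_w-U_j)}{1+t\,m^j\tanh\beta(X_w-U_j)} .
\]
The expectations converge too, since the two quantities are bounded by $1$ and by $N$.

Averaging the first limit over $v$ with weights $w_v/\ell_n$ shows that $\nu$ is the law of $\tanh(\beta X_{W^*})$. Hence $U:=U_1$ is a fixed point. Averaging it uniformly over $v$ gives \eqref{eq:mag}. By the FKG inequality and the symmetry of $\varphi$, the law $\E\nu_n^0$ dominates the corresponding law at external field $-B$, which is its reflection. So $U$ is positive. Finally, the second limit, \eqref{eq:mecke} and uniform integrability give
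\begin{equation}\label{eq:edge}
\frac1n\,\E\sum_{\{i,j\}\in G_n}\langle\sigma_i\sigma_j\rangle\to\frac\mu2\,\E\Big[\frac{t+mm'}{1+tmm'}\Big].
\end{equation}
In the same way, the expected number of edges is $(\mu/2+o(1))n$.

\medskip\noindent\emph{Step 5: the bound \eqref{eq:energy}.}
Let $F_n(J)$ be the pressure when all edges have coupling $J$, and let $F_n^0(J)$ be the same pressure with $B=\Delta=0$. Both are convex in $J$. We have $0\le F_n-F_n^0\le B+\Delta$, where the lower bound is Jensen's inequality. By convexity and Griffiths' inequality,
\[
F_n'(1)\ge\frac{F_n^0(1)-F_n^0(1-\eta)}{\eta}-\frac{B+\Delta}{\eta}
\ge\Big(\frac\mu2+o(1)\Big)\tanh\big((1-\eta)\beta\big)-\frac{B+\Delta}{\eta}.
\]
Here $F_n'(1)$ is the left side of \eqref{eq:edge}, and $\tanh((1-\eta)\beta)\ge t-\eta$ by concavity.
\end{proof}

\section{The paramagnetic phase: proof of Theorem \ref{thm:crit}(1)}\label{sec:para}

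We bound the response of a vertex using only its own field and the fields of its neighbours. Let $N^*$ be Poisson with random mean $W^*$. Call a random variable $V$ \emph{admissible} if
\begin{equation}\label{eq:adm}
V=\lambda f(\Delta h'+y^+)+(1-\lambda)f(\Delta h'+y^-),\qquad |y^\pm|\le N^*+\alpha/16,
\end{equation}
where $\lambda\in[0,1]$ and $h'$ is a copy of $h$ that is independent of the random triple $(y^+,y^-,N^*)$. Define
\[
\chi(w):=\sup\ \E f'\Big(x+\Delta h+\sum_{j=1}^{N_w}V_j\Big),
\]
where the supremum is over $x\in\R$ and over i.i.d.\ admissible $V_j$.

\begin{lemma}\label{lem:para}
If $T>0$ and $\E[W^*\chi(W^*)]\le1-\varepsilon$ for some $\varepsilon>0$, then
\[
\limsup_{n\to\infty}M_n(T,B)\le\frac{4(1+\mu/\varepsilon)}{\alpha\Delta}\,B\qquad\text{for }0<B\le\alpha/32 .
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:cavity} to a sequence that attains the upper limit. We get $B'\in(B,2B)$ and a positive fixed point $U$ at $(T,\Delta,B')$ with $\limsup_nM_n(T,B)\le\E\tanh(\beta X_W)$.

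Take i.i.d.\ copies $(\tilde U_j^+,\tilde U_j^-)$ of any monotone coupling, and set
\[
y^\pm:=\pm B'+\sum_{j=1}^{N^*}\tilde U_j^\pm,\qquad U^\pm:=f(\Delta h'+y^\pm).
\]
Since $U$ is a fixed point, $(U^+,U^-)$ is again a monotone coupling. For this coupling every $U^\lambda$ is admissible. In Lemma \ref{lem:interp} we condition on $W^*$ and $U_0^\pm$, and use $f'\le1$. This gives $2\E U\le2B'+2(1-\varepsilon)\E U$, so $\E U\le B'/\varepsilon$.

The function $x\mapsto\E\tanh\beta(\Delta h+x)$ has derivative at most $2/(\alpha\Delta)$. Therefore
\[
\E\tanh(\beta X_W)=\tfrac12\E\big[\tanh(\beta X_W^1)-\tanh(\beta X_W^0)\big]\le\frac{2B'+2\mu\,\E U}{\alpha\Delta},
\]
and the claim follows.
\end{proof}

\begin{lemma}[Hubs respond weakly]\label{lem:chi}
There is $C_1=C_1(\alpha)$ such that, if $\P(N^*\le\alpha\kappa/16)\ge1/2$, then
\[
\chi(w)\le\frac{C_1}{\kappa+\rho\sqrt w}\qquad\text{for all }w>0 .
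\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:f} gives $\chi(w)\le2/\theta$, and integrating over $h$ gives $\chi(w)\le2/(\alpha\Delta)$. As $\kappa=\theta+\Delta$, it remains to bound $\rho\sqrt w\,\chi(w)$.

Call an index $j$ \emph{good} if $N_j^*\le\alpha\kappa/16$, so that $|y_j^\pm|\le\alpha\kappa/8$. For $|y|\le\alpha\kappa/8$, consider the interval $[y-\alpha\Delta/2,\,y+\alpha\Delta/2]$. If $\Delta\le\theta$, it is contained in $(-\theta,\theta)$. If $\Delta>\theta$, it contains $[-\alpha\theta/4,\alpha\theta/4]$. In both cases Lemma \ref{lem:f}(2) shows that $f$ increases over this interval by at least
\[
\frac{c_0\alpha\min\{\Delta,\theta\}}{2\theta}\ge\frac{c_0\alpha\rho}{2}.
\]

Condition on $N_w$ and on all triples $(y_j^+,y_j^-,N_j^*)$. Then the $V_j$ are independent, and $V_j$ is a nondecreasing function of $h_j'$. For good $j$, its values on $\{h_j'\ge\alpha/2\}$ exceed its values on $\{h_j'\le-\alpha/2\}$ by at least $c_0\alpha\rho/2$. Both events have probability at least $\alpha^2/2$. Hence
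\[
Q(V_j,\,c_0\alpha\rho/4)\le1-\alpha^2/2 .
\]
Let $K$ be the number of good indices and let $Y:=x+\Delta h+\sum_jV_j$. By \eqref{eq:KR}, the conditional concentration function satisfies
\[
Q(Y,\theta)\le\frac{C'\theta}{\rho\sqrt{K+1}}
\]
for some $C'=C'(\alpha)\ge1$. This also holds when $K=0$, because $\theta/\rho\ge1$.

Split $\R$ into intervals of length $\theta$. By Lemma \ref{lem:f}, the conditional expectation of $f'(Y)$ is at most
\[
2\,Q(Y,\theta)\sum_{i\ge0}f'(i\theta)\le2\,Q(Y,\theta)\Big(f'(0)+\frac1\theta\Big)\le\frac{6C'}{\rho\sqrt{K+1}} .
\]
Finally, $K$ is Poisson with mean at least $w/2$, so $\E(K+1)^{-1/2}\le(\E(K+1)^{-1})^{1/2}\le\sqrt{2/w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(1)]
Put $c:=\min\{\alpha/128,\,1/(4C_1)\}$. Suppose first that $T>0$ and only that $\Lambda(T,\Delta)\le2c$. Since $\rho\le1\le\kappa$, we have $\min\{1,w/\kappa\}\le2w/(\kappa+\rho\sqrt w)$. By Markov's inequality given $W^*$,
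\[
\P(N^*>\alpha\kappa/16)\le\frac{16}{\alpha}\,\E\min\{1,W^*/\kappa\}\le\frac{32}{\alpha}\Lambda\le\frac12 .
\]
Lemma \ref{lem:chi} gives $\E[W^*\chi(W^*)]\le C_1\Lambda\le1/2$. So Lemma \ref{lem:para} applies with $\varepsilon=1/2$, and $(T,\Delta)$ is paramagnetic.

If $\Lambda(0,\Delta)\le c$, then $\Lambda(T,\Delta)\le2c$ for all $T\in(0,1]$. The bound in Lemma \ref{lem:para} does not depend on $T$. Letting $T\downarrow0$ in \eqref{eq:zeroT} gives $\limsup_nM_n(0,B)=O(B)$.
\end{proof}

\section{The ferromagnetic phase: proofs of Theorems \ref{thm:crit}(2) and \ref{thm:moment}}\label{sec:ferro}

The proof has two steps. We first show that the absence of order forces a symmetric fixed point that does not amplify a small bias. We then show that no such fixed point exists under our assumptions.

For a symmetric fixed point $U$ at $(T,\Delta,0)$, put
\[
r:=\E U^2,\qquad\gamma(w):=\inf_{|u|\le1}\E f'(X_w+u).
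\]

\begin{proposition}\label{prop:stable}
Let $T\ge0$ and $\Delta>0$, and suppose that $(T,\Delta)$ is not ferromagnetic. Then there is a symmetric fixed point $U$ at $(T,\Delta,0)$ with
\begin{equation}\label{eq:stab}
\E[W^*\gamma(W^*)]\le1 .
\end{equation}
If $T\le T_0$ and $\Delta<1$, it also satisfies
\begin{equation}\label{eq:small}
\P(|X_{W^*}|\ge2)^2\le K_0\sqrt\Delta,
\end{equation}
where $K_0$ depends only on $T_0$ and $\mu$.
\end{proposition}

\begin{proof}
Let $T_k:=T$ if $T>0$, and $T_k:=k^{-2}$ if $T=0$. By assumption and \eqref{eq:zeroT}, $\liminf_nM_n(T_k,1/k)\to0$ as $k\to\infty$. Proposition \ref{prop:cavity} gives $B_k\in(0,1/k)$ and positive fixed points $U^{(k)}$ at $(T_k,\Delta,B_k)$ such that
\[
\E\tanh(X_{k,W}/T_k)\to0 ,
\]
where $X_{k,w}$ denotes the corresponding variable \eqref{eq:X}. Along a subsequence, $U^{(k)}$ converges in law to some $U$. By \eqref{eq:TV}, $X_{k,w}\to X_w$ in total variation for each $w$, and hence also when $w$ is replaced by $W$ or $W^*$. By Lemma \ref{lem:f}(3), $U$ is a positive fixed point at $(T,\Delta,0)$. Moreover $\E g(X_W)=0$, where $g(x)=\tanh(x/T)$ for $T>0$, and $g$ is the sign function for $T=0$.

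\medskip\noindent\emph{Symmetry.}
Suppose that $\E U>0$. Take a monotone coupling $(U^+,U^-)$, and replace it by $(-U^-,-U^+)$ with probability $1/2$. Then $S:=(U^++U^-)/2$ and $D:=(U^+-U^-)/2\ge0$ satisfy $(S,D)\eqd(-S,D)$ and $\E D>0$. So the support of $(S,D)$ contains points $(s,d)$ and $(-s,d)$ with $d>0$.

With positive probability, $N_W=2$, the pairs $(S_1,D_1)$ and $(S_2,D_2)$ are close to these two points, and $h$ is close to $0$. On this event $X_W^0<0<X_W^1$. Since $X_W^0\le X_W^1$ always, we get $2\E g(X_W)=\E[g(X_W^1)-g(X_W^0)]>0$, a contradiction. Hence $U$ is symmetric, and $a_k:=\E U^{(k)}\to0$.

\medskip\noindent\emph{Proof of \eqref{eq:stab}.}
Choose a monotone coupling for each $U^{(k)}$, and put
\[
\gamma_k(w):=\inf_{\lambda\in[0,1],\ |u|\le1}\E f'_{T_k}(X^\lambda_{k,w}+u).
\]
Lemma \ref{lem:interp} gives $a_k>0$ and $2a_k\ge2a_k\E[W^*\gamma_k(W^*)]$. So $\E[W^*\gamma_k(W^*)]\le1$.

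We have $\E|X^\lambda_{k,w}-X^1_{k,w}|\le2B_k+2wa_k\to0$. By \eqref{eq:TV}, $X^{\lambda_k}_{k,w}\to X_w$ in total variation for every sequence $(\lambda_k)$. Also $0\le f'_{T_k}\le1$, $f'_{T_k}\to f'_T$ in $L^1$, and $X_w$ has a bounded density. Hence $\gamma_k(w)\to\gamma(w)$, and Fatou's lemma gives \eqref{eq:stab}.

\medskip\noindent\emph{Proof of \eqref{eq:small}.}
Apply \eqref{eq:energy} to $U^{(k)}$ with $\eta=\sqrt\Delta$. By convergence in total variation, we may replace the two copies of $X_{k,W^*}$ in it by independent copies $X,X'$ of $X_{W^*}$, at the price of an error $o(1)$. Let $\beta$ and $t$ refer to $T_k$, and put $z:=|\tanh(\beta X)\tanh(\beta X')|$. Since $X$ is symmetric and
\[
t-\frac12\Big(\frac{t+z}{1+tz}+\frac{t-z}{1-tz}\Big)=\frac{t(1-t^2)z^2}{1-t^2z^2},
\]
we obtain
\[
\E\Big[\frac{t(1-t^2)z^2}{1-t^2z^2}\Big]\le\Big(1+\frac2\mu\Big)\sqrt\Delta+o(1).
\]
The integrand is nonnegative and increasing in $z$. Its value at $z=\tanh^2(2\beta)$ is a positive continuous function of the temperature, which tends to $1$ at temperature zero. This value is therefore bounded away from zero for temperatures in $(0,T_0+1]$. Restricting the expectation to $\{|X|\ge2,\,|X'|\ge2\}$ gives \eqref{eq:small}.
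\end{proof}

\begin{lemma}\label{lem:gamma}
Let $U$ be a symmetric fixed point at $(T,\Delta,0)$ that satisfies \eqref{eq:stab}, and let $C_2:=16/(c_0\alpha^2)$. Then
\begin{equation}\label{eq:L}
\E\bigg[\frac{W^*}{\kappa+\sqrt{rW^*}}\bigg]\le C_2 .
\end{equation}
If moreover $T\ge\max\{1,\Delta\}$, then
\begin{equation}\label{eq:r}
\Big(1-\frac{18C_2}{T}\Big)\,r\le\frac{\Delta^2}{T^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in[0,1]$ and $x\in(-\theta,0)$ we have $f'(x+u)\ge c_0/\theta$. As $X_w$ is symmetric and has a density,
\[
\gamma(w)\ge\frac{c_0}{2\theta}\,\P(|X_w|<\theta).
\]
By \eqref{eq:field}, $\varphi$ is at least $\alpha^2$ times the density of the difference of two independent uniform variables on $[-\alpha/2,\alpha/2]$. The sum $\sum_{j\le N_w}U_j$ has the law of the difference of two independent copies of $\sum_{j\le N_{w/2}}U_j$. Hence
\[
\P(|X_w|<\theta)\ge\alpha^2\,\P(|Y-Y'|<\theta),
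\]
where $Y,Y'$ are i.i.d.\ and centred, with standard deviation at most $a:=\Delta+\sqrt{rw}$.

By Chebyshev's inequality, $\P(|Y|\le2a)\ge3/4$. Cover $[-2a,2a]$ by at most $1+4a/\theta$ disjoint half-open intervals of length $\theta$. By the Cauchy--Schwarz inequality, $Y$ and $Y'$ lie in the same interval with probability at least
\[
\frac{9/16}{1+4a/\theta}\ge\frac{\theta}{8(\theta+a)}.
\]
So $\gamma(w)\ge1/\big(C_2(\kappa+\sqrt{rw})\big)$, and \eqref{eq:stab} gives \eqref{eq:L}.

For \eqref{eq:r}, we use $|f(x)|\le\min\{1,|x|/T\}$ and $\E X_w^2=\Delta^2+rw$. These give
\[
r=\E f(X_{W^*})^2\le\frac{\Delta^2}{T^2}+\E\min\Big\{1,\frac{rW^*}{T^2}\Big\}.
\]
Since $T\le\kappa\le3T$, we have for $y\ge0$ that
\[
\min\Big\{1,\frac y{T^2}\Big\}\le9\min\Big\{1,\frac y{\kappa^2}\Big\}\le\frac{18\,y}{T(\kappa+\sqrt y)}.
\]
By \eqref{eq:L}, the last expectation is therefore at most $18C_2r/T$.
\end{proof}

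\begin{proof}[Proof of Theorem \ref{thm:crit}(2)]
Put $C:=72C_2$. Suppose that $T+\Delta\ge C$ and that $(T,\Delta)$ is not ferromagnetic, and take $U$ from Proposition \ref{prop:stable}.

If $\Delta\le T$, then $T\ge36C_2$, and \eqref{eq:r} gives $r\le2\Delta^2/T^2\le18\rho^2$. If $\Delta>T$, then $\rho\ge1/3$, so $r\le1\le9\rho^2$. In both cases $\sqrt r\le5\rho$, and \eqref{eq:L} gives $\Lambda(T,\Delta)\le5C_2<C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
(1) If $\E W^{3/2}=\infty$, then $\E\sqrt{W^*}=\infty$. As $r\le1$, the bound \eqref{eq:L} cannot hold. By Proposition \ref{prop:stable}, every point is ferromagnetic.

(2) For $T\le T_0$ and $\Delta\ge1+T_0$ we have $\rho\ge1/2$, so
\[
\Lambda(T,\Delta)\le\E\bigg[\frac{W^*}{\Delta+\sqrt{W^*}/2}\bigg].
\]
If $\E W^{3/2}<\infty$, the right side tends to $0$ as $\Delta\to\infty$, by dominated convergence. Now apply Theorem \ref{thm:crit}(1).

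(3) Suppose that there are points $(T_i,\Delta_i)$ with $T_i\le T_0$ and $\Delta_i\to0$ that are not ferromagnetic. Take the fixed points given by Proposition \ref{prop:stable}, and pass to a subsequence along which they converge in law to some $U$. By \eqref{eq:small},
\[
\P\Big(\Big|\sum_{j=1}^{N^*}U_j\Big|>2\Big)=0 .
\]
Since $N^*$ takes every value with positive probability, this forces $U=0$ almost surely. So the second moments $r_i$ tend to $0$. Fatou's lemma in \eqref{eq:L} gives $\E W^*\le C_2(1+T_0)$, which contradicts $\E W^2=\infty$.
\end{proof}

\section{The critical line: proof of Theorem \ref{thm:line}}\label{sec:line}

At high temperature, the upper bound $\chi$ and the lower bound $\gamma$ have the same asymptotics for the weights that matter. These weights are of order
\[
w_0:=T^4/\Delta^2,
\]
where the inherited random field is comparable with $T$.

For $\tau\in(5/2,3]$, integration by parts in \eqref{eq:power} gives, as $y\to\infty$,
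\begin{equation}\label{eq:karamata}
\E[W^2;W\le y]\sim
\begin{cases}
\dfrac{c_W(\tau-1)}{3-\tau}\,y^{3-\tau},&\tau<3,\\[6pt]
2c_W\log y,&\tau=3,
\end{cases}
\qquad
\E[W^{3/2};W>y]=O(y^{5/2-\tau}).
\end{equation}
Split the expectation in \eqref{eq:params} at $y=\kappa^4/\Delta^2\ge\kappa^2$. This shows that, as $\kappa\to\infty$,
\begin{equation}\label{eq:Lasym}
\Lambda\asymp(\kappa^{\zeta}/\Delta)^{6-2\tau}\quad\text{if }\tau<3,\qquad
\Lambda\asymp\kappa^{-1}\log(\kappa^2/\Delta)\quad\text{if }\tau=3,
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$.

\medskip\noindent\textbf{The case $5/2<\tau<3$.}
Consider a sequence of points $(T,\Delta)$ with $T\to\infty$ and $\Delta T^{-\zeta}\to\delta\in[0,\infty]$. It suffices to show that the points are eventually ferromagnetic if $\delta<A$, and eventually paramagnetic if $\delta>A$.

Recall that $\zeta<1$. The ratio $\kappa^\zeta/\Delta$ is of order $T^\zeta/\Delta$ when $\Delta\le T$, and of order $\Delta^{\zeta-1}$ when $\Delta>T$. So \eqref{eq:Lasym} and Theorem \ref{thm:crit} settle the cases $\delta=0$ and $\delta=\infty$.

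Let $0<\delta<\infty$. Then $\Delta/T\to0$, $w_0\to\infty$ and $w_0^{3-\tau}/T\to\delta^{-(6-2\tau)}$. Define measures $\pi_T$ on $(0,\infty)$ by
\[
\int g\,d\pi_T:=\frac1T\,\E\big[W^*g(W^*/w_0)\big].
\]
By \eqref{eq:karamata}, they converge vaguely to
\[
\pi(ds):=\delta^{-(6-2\tau)}\,\frac{c_W(\tau-1)}{\mu}\,s^{2-\tau}\,ds,
\qquad\text{which satisfies}\qquad\int\Gamma\,d\pi=(A/\delta)^{6-2\tau}.
\]
Again by \eqref{eq:karamata},
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{T\to\infty}\int_{[1/R,R]^c}\frac{\pi_T(ds)}{1+\sqrt s}=0 .
\end{equation}
The function $\Gamma$ is continuous and decreasing.

\medskip\noindent\emph{Order for $\delta<A$.}
Suppose that along a subsequence the points are not ferromagnetic, and take the fixed points given by Proposition \ref{prop:stable}. By \eqref{eq:r}, we may assume that $rT^2/\Delta^2\to q\in[0,1]$.

Let $w/w_0\to s\in(0,\infty)$. The variable $T^{-1}\sum_{j\le N_w}U_j$ has characteristic function
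\[
z\mapsto\exp\big(-w\,\E[1-\cos(zU/T)]\big).
\]
This tends to $e^{-qsz^2/2}$, because $|U|\le1$ and $wr/T^2\to qs$. So $X_w/T\to\sqrt{qs}\,\xi$ in law. By Lemma \ref{lem:f}(3),
\[
T\gamma(sw_0)\to\Gamma(qs)\ge\Gamma(s),\qquad\text{locally uniformly in }s\in(0,\infty).
\]
Now \eqref{eq:stab} says that $\int T\gamma(sw_0)\,\pi_T(ds)\le1$. In the limit we get $\int\Gamma\,d\pi\le1$, that is, $\delta\ge A$.

\medskip\noindent\emph{Disorder for $\delta>A$.}
We claim that
\begin{equation}\label{eq:chisharp}
\limsup_{T\to\infty}T\chi(w)\le\Gamma(s)\qquad\text{whenever }w/w_0\to s\in(0,\infty).
\end{equation}
Take i.i.d.\ admissible $V_j$ as in \eqref{eq:adm}, and condition on $N_w$ and all triples $(y_j^+,y_j^-,N_j^*)$. The following estimates are uniform in the choice of $V_j$.

With probability tending to one, at least $(1-o(1))w$ indices satisfy $N_j^*\le\sqrt T$. Consider such an index, and fix $R$. For $|h_j'|\le R$, the arguments of $f$ in \eqref{eq:adm} are $o(T)$. In this range $V_j$ therefore has slope $(1+o(1))\Delta/T$ as a function of $h_j'$. Its conditional variance is thus at least
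\[
(1-o(1))\,\frac{\Delta^2}{T^2}\cdot\frac12\,\E\big[(h-h')^2;\ |h|\le R,\ |h'|\le R\big].
\]
As $R\to\infty$, one half of this expectation tends to $\Var h=1$. Hence, with probability tending to one, the conditional variance $v$ of $T^{-1}\sum_jV_j$ is at least $s-o(1)$.

The summands $V_j/T$ are conditionally independent and bounded by $1/T$. By the Berry--Esseen theorem, the distribution function of their sum is within $O(1/(T\sqrt v))$ of a normal one with variance $v$. For every $x$, the function $z\mapsto Tf'(x+Tz)$ takes values in $[0,1]$ and has total variation at most $2$. By Lemma \ref{lem:f}(3), the conditional expectation of $Tf'(x+\Delta h+\sum_jV_j)$ is then at most
\[
\sup_{z\in\R}\E\sech^2(z+\sqrt v\,\xi)+o(1)=\Gamma(v)+o(1)\le\Gamma(s)+o(1).
\]
The equality holds because a convolution of two even unimodal functions is maximal at $0$. This proves \eqref{eq:chisharp}.

The hypothesis of Lemma \ref{lem:chi} holds for large $T$. Since $T\le\kappa\le3T$, that lemma gives $T\chi(sw_0)\le3C_1/(1+\sqrt s)$. Together with \eqref{eq:tight} and \eqref{eq:chisharp}, this yields
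\[
\limsup_{T\to\infty}\E[W^*\chi(W^*)]=\limsup_{T\to\infty}\int T\chi(sw_0)\,\pi_T(ds)\le(A/\delta)^{6-2\tau}<1 .
\]
By Lemma \ref{lem:para}, the points are eventually paramagnetic.

\medskip\noindent\textbf{The case $\tau=3$.}
Consider a sequence with $T\to\infty$ and $T^{-1}\log(1/\Delta)\to D\in[-\infty,\infty]$. By \eqref{eq:Lasym} and Theorem \ref{thm:crit}, the points are eventually paramagnetic if $D\le0$, and eventually ferromagnetic if $D=\infty$.

Let $0<D<\infty$. By \eqref{eq:karamata},
\[
T^{-1}\E[W^*;W^*\le y]\to4c_WD/\mu\qquad\text{for both }y=w_0\text{ and }y=w_0/T .
\]
For $w\le w_0$ we use $\chi(w)\le1/T$. For $w>w_0$ we use $\chi(w)\le3C_1T^{-1}\sqrt{w_0/w}$, which follows from Lemma \ref{lem:chi}. By \eqref{eq:karamata}, the second range contributes $O(1/T)$ to $\E[W^*\chi(W^*)]$. So Lemma \ref{lem:para} shows that the points are eventually paramagnetic if $4c_WD/\mu<1$.

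Conversely, suppose that along a subsequence the points are not ferromagnetic, and take the fixed points given by Proposition \ref{prop:stable}. By \eqref{eq:r}, $\E(X_w/T)^2\to0$ uniformly in $w\le w_0/T$. Hence $T\gamma(w)\to1$ uniformly in this range, and \eqref{eq:stab} gives $4c_WD/\mu\le1$. This completes the proof of Theorem \ref{thm:line}. \qed

\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims and S.~L.~Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} \textbf{68} (2003), 214403.

\bibitem{AW} M.~Aizenman and J.~Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} \textbf{130} (1990), 489--528.

\bibitem{BRZ} P.~M.~Bleher, J.~Ruiz and V.~A.~Zagrebnov, On the phase diagram of the random field Ising model on the Bethe lattice, \emph{J. Stat. Phys.} \textbf{93} (1998), 33--78.

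\bibitem{BK} J.~Bricmont and A.~Kupiainen, Phase transition in the 3d random field Ising model, \emph{Comm. Math. Phys.} \textbf{116} (1988), 539--572.

\bibitem{Bruinsma} R.~Bruinsma, Random-field Ising model on a Bethe lattice, \emph{Phys. Rev. B} \textbf{30} (1984), 289--299.

\bibitem{Chatterjee} S.~Chatterjee, Absence of replica symmetry breaking in the random field Ising model, \emph{Comm. Math. Phys.} \textbf{337} (2015), 93--102.

\bibitem{COP} A.~Coja-Oghlan and W.~Perkins, Belief propagation on replica symmetric random factor graph models, \emph{Ann. Inst. Henri Poincar\'e D} \textbf{5} (2018), 211--249.

\bibitem{DM} A.~Dembo and A.~Montanari, Ising models on locally tree-like graphs, \emph{Ann. Appl. Probab.} \textbf{20} (2010), 565--592.

\bibitem{DGH10} S.~Dommers, C.~Giardin\`a and R.~van der Hofstad, Ising models on power-law random graphs, \emph{J. Stat. Phys.} \textbf{141} (2010), 638--660.

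\bibitem{DGH14} S.~Dommers, C.~Giardin\`a and R.~van der Hofstad, Ising critical exponents on random trees and graphs, \emph{Comm. Math. Phys.} \textbf{328} (2014), 355--395.

\bibitem{DGM02} S.~N.~Dorogovtsev, A.~V.~Goltsev and J.~F.~F.~Mendes, Ising model on networks with an arbitrary distribution of connections, \emph{Phys. Rev. E} \textbf{66} (2002), 016104.

\bibitem{DGM08} S.~N.~Dorogovtsev, A.~V.~Goltsev and J.~F.~F.~Mendes, Critical phenomena in complex networks, \emph{Rev. Mod. Phys.} \textbf{80} (2008), 1275--1335.

\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{HPP} T.~Helmuth, W.~Perkins and S.~Petti, Approximation algorithms for the random field Ising model, \emph{SIAM J. Discrete Math.} \textbf{37} (2023).

\bibitem{Hofstad} R.~van der Hofstad, \emph{Random Graphs and Complex Networks, Volume 1}, Cambridge University Press, 2017.

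\bibitem{ImryMa} Y.~Imry and S.-K.~Ma, Random-field instability of the ordered state of continuous symmetry, \emph{Phys. Rev. Lett.} \textbf{35} (1975), 1399--1401.

\bibitem{KRZ} F.~Krzakala, F.~Ricci-Tersenghi and L.~Zdeborov\'a, Elusive spin-glass phase in the random field Ising model, \emph{Phys. Rev. Lett.} \textbf{104} (2010), 207208.

\bibitem{LJN} S.~H.~Lee, H.~Jeong and J.~D.~Noh, Random field Ising model on networks with inhomogeneous connections, \emph{Phys. Rev. E} \textbf{74} (2006), 031118.

\bibitem{LVVZ} M.~Leone, A.~V\'azquez, A.~Vespignani and R.~Zecchina, Ferromagnetic ordering in graphs with arbitrary degree distribution, \emph{Eur. Phys. J. B} \textbf{28} (2002), 191--197.

\bibitem{MP} F.~L.~Metz and T.~Peron, Mean-field theory of vector spin models on networks with arbitrary degree distributions, arXiv:2110.11153.

\bibitem{Montanari} A.~Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} \textbf{19} (2008), 385--403.

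\bibitem{NR} I.~Norros and H.~Reittu, On a conditionally Poissonian graph process, \emph{Adv. in Appl. Probab.} \textbf{38} (2006), 59--75.

\bibitem{Petrov} V.~V.~Petrov, \emph{Limit Theorems of Probability Theory}, Oxford University Press, 1995.

\bibitem{ZL} H.~Zhou and R.~Lipowsky, Dynamic pattern evolution on scale-free networks, \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} (2005), 10052--10057.

\end{thebibliography}

\end{document}
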